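\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Minimax Regret with Directed Feedback Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimax regret of online learning with strongly observable directed feedback graphs. With $K$ actions, independence number $d$, horizon $T$, and $L=\log(eK/d)$, the regret on the worst graph is, up to universal constants,
\[
\min\Bigl\{T,\ \sqrt{dTL\,\min\{L,\ \log(e+T/(dL))\}}\Bigr\}.
\]
For long horizons this is $L\sqrt{dT}$, whereas the rate for undirected graphs is $\sqrt{dTL}$. An additional logarithm, which has appeared in every upper bound for general directed graphs, is therefore unavoidable. A $q$-logit rule attains the rate. The lower bound controls the $\alpha$-information in an environment where the price of observation changes over time. We also determine the long-horizon regret of every union of chains, and show that i.i.d.\ losses can be strictly easier than adversarial losses on the same graph.
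\end{abstract}

\section{Introduction}

This paper settles how large the regret of online learning can be when feedback follows a directed graph. In the model of Mannor and Shamir (2011), a decision maker chooses one of $K$ actions in each of $T$ rounds, and a graph specifies which losses each choice reveals. The model contains prediction with expert advice and the multi-armed bandit as its extreme cases. Direction arises whenever observation is one-sided. For example, a retailer who stocks a large quantity learns what a smaller stock would have earned, but not conversely.

Alon et al.\ (2015) show that, for strongly observable graphs with independence number $d$, the regret lies between the orders $\sqrt{dT}$ and $\sqrt{dT}\log(KT)$. For undirected graphs the gap has been closed. With $L=\log(eK/d)$, the worst-case order is $\sqrt{dTL}$ (Eldowa et al., 2023; Chen, He, and Zhang, 2024). For directed graphs, the known upper bounds carry a second logarithm under the square root, while the best lower bound we know of is the undirected one. Whether the second logarithm belongs to the problem or to the analysis has, to our knowledge, remained open.

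Our tools are related to those of Ui (2026), who replaces the KL divergence in rational inattention by the $\alpha$-divergence. Two closed forms survive the replacement. Minimizing over the reference distribution gives a power mean, and maximizing over the choice rule gives a $q$-exponential. One step of our lower bound can be written in terms of the first, at $\alpha=-3$, and the rule in our upper bound has the form of the second, at $\alpha=-1+1/L$.

Our main result gives the minimax regret up to universal constants for all $K$, $d$, and $T$. It shows that the second logarithm is real. This is already so when the actions are totally ordered and each reveals itself and all later ones. The long-horizon regret is then of order $\sqrt T\log K$, against $\sqrt{T\log K}$ under full information, although the first action reveals everything.

The main new ingredient is the environment behind the lower bound. Blocks of actions expire one after another. The stakes on a block rise harmonically as it nears expiry, and so does the price of observing it. One logarithm measures the difficulty of finding the good action in a block, and the other is the harmonic sum. Variation over time is essential: we show that i.i.d.\ losses cannot produce the rate.

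Section~\ref{model} sets out the problem. Sections~\ref{info} and \ref{qlogit} present the inequalities we need. Section~\ref{minimax} states the minimax rate. Section~\ref{guess} presents the hard environment. Section~\ref{discussion} relates the results to earlier work and treats i.i.d.\ losses. All proofs are in the appendix.

\section{Learning from graph feedback}\label{model}

Let $A$ be a set of $K\ge2$ actions and $G$ a directed graph on $A$, with loops allowed. We write $b\to a$ if choosing $b$ reveals the loss of $a$. The graph is \emph{strongly observable} if every action $a$ has a loop or satisfies $b\to a$ for all $b\ne a$. Its \emph{independence number} is the largest size of a set with no edge, in either direction, between distinct members.

Loss vectors $\ell_1,\dots,\ell_T\in[0,1]^A$ are fixed in advance. In round $t$ the decision maker, who knows $G$ and $T$, chooses $a_t$, possibly at random. She incurs $\ell_t(a_t)$ and observes $\ell_t(a)$ for every $a$ with $a_t\to a$. The minimax regret of $G$ is
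\[
R_T(G)=\inf_{\text{strategies}}\ \sup_{\ell_1,\dots,\ell_T}
\Bigl(\E\sum_{t=1}^T\ell_t(a_t)-\min_{a\in A}\sum_{t=1}^T\ell_t(a)\Bigr).
\]
For $1\le d\le K$, let $R(K,d,T)$ be the maximum of $R_T(G)$ over strongly observable graphs with $K$ actions and independence number $d$.

A \emph{chain} of length $n$ is the graph on $\{1,\dots,n\}$ in which $b\to a$ if and only if $b\le a$. We write $G(n_1,\dots,n_d)$ for the disjoint union of $d$ chains of lengths $n_1,\dots,n_d$. It is strongly observable and has independence number $d$.

Throughout, $c$ and $C$ denote positive universal constants whose values may change, and $x\asymp y$ means $cy\le x\le Cy$. We write $H_n=\sum_{k=1}^n1/k$.

\section{The $\alpha$-information bound}\label{info}

For $\alpha\ne\pm1$, put $\beta=(1-\alpha)/2$. The $\alpha$-divergence between distributions on a finite set $\Omega$ is
\[
D_\alpha[p:m]=\frac{1-\sum_{\omega}p(\omega)^\beta m(\omega)^{1-\beta}}{\beta(1-\beta)}.
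\]
Let $Q=(Q_\theta)_{\theta\in\Theta}$ be a family of $M$ distributions on $\Omega$. Under the uniform prior, its $\alpha$-information is
\begin{equation}\label{variational}
I_\alpha(Q)=\min_{m}\frac1M\sum_{\theta}D_\alpha[Q_\theta:m].
\end{equation}
This is a case of the informativity of Csisz\'ar (1972) and of the $f$-information of Bloedel, Denti, and Pomatto (2025). The minimizer is a normalized power mean of the $Q_\theta$, called the $\alpha$-integration (Sibson, 1969; Amari, 2007), and it yields a closed form for $I_\alpha$ (Ui, 2026, Section 3). At $\alpha=-3$,
\begin{equation}\label{closed}
1+2I_{-3}(Q)=\Bigl(\sum_\omega\Bigl[\frac1M\sum_\theta Q_\theta(\omega)^2\Bigr]^{1/2}\Bigr)^2 .
\end{equation}
This case also follows directly from the Cauchy--Schwarz inequality, since $1+2D_{-3}[p:m]=\sum_\omega p(\omega)^2/m(\omega)$.

By \eqref{variational}, any convenient reference distribution bounds the information. By \eqref{closed}, such a bound limits how well the state can be guessed.

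\begin{lemma}\label{lem:info}
Let $Q_0$ have full support, let $\rho>0$, and suppose that $1+2D_{-3}[Q_\theta:Q_0]\le\rho^2M$ for every $\theta$.
\begin{enumerate}
\item If $g_\theta:\Omega\to\R_+$ satisfy $\sum_\theta g_\theta\le1$, then $\frac1M\sum_\theta\E_{Q_\theta}g_\theta\le\rho$.
\item If $\sum_\omega Q_\theta(\omega)Q_{\theta'}(\omega)/Q_0(\omega)=1$ for all $\theta\ne\theta'$, then $\frac1M\sum_\theta Q_\theta(F)\le Q_0(F)+\rho$ for every $F\subseteq\Omega$.
\end{enumerate}
\end{lemma}

In our application, $\theta$ is a good action hidden in a block of $M$ actions, and $Q_0$ describes an environment with no good action. Part 1 says that the decision maker cannot find the good action. Part 2 says that she cannot even tell whether the block contains one.

\section{The $q$-logit rule}\label{qlogit}

For $-1<\alpha\le0$, put $\varepsilon=(1+\alpha)/2\in(0,1/2]$ and $q=1+\varepsilon$. Define
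\[
\varphi_\varepsilon(y)=\frac{\varepsilon+(1-\varepsilon)y-y^{1-\varepsilon}}{\varepsilon(1-\varepsilon)}\quad(y\ge0),
\qquad
\exp_q(x)=(1-\varepsilon x)^{-1/\varepsilon}\quad(x<1/\varepsilon).
\]
Then $\varphi_\varepsilon\ge0$ and $D_\alpha[p:m]=\sum_am(a)\varphi_\varepsilon(p(a)/m(a))$.

Fix a full-support distribution $m$ on $A$. We allow the parameter $\varepsilon_a\in(0,1/2]$ and the unit cost $\kappa_a>0$ to depend on the action. For $U\in\R^A$, consider the following maximization over distributions $p$ on $A$:
\begin{equation}\label{problem}
W(U)=\max_{p}\ \sum_ap(a)U(a)-\sum_a\kappa_am(a)\varphi_{\varepsilon_a}\Bigl(\frac{p(a)}{m(a)}\Bigr).
\end{equation}
With common parameters, the cost is $\kappa D_\alpha[p:m]$, and this is the statewise problem in Ui (2026, Proposition 2). As verified in the appendix, the solution is the $q$-logit rule
\begin{equation}\label{rule}
p(a)=m(a)\exp_{1+\varepsilon_a}\Bigl(\frac{U(a)-\lambda}{\kappa_a}\Bigr),
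\end{equation}
where $\lambda$ makes the probabilities sum to one. Applied to accumulated loss estimates, it satisfies a regret inequality of a standard type. Write $\eta_a=m(a)^{-\varepsilon_a}/\kappa_a$.

\begin{lemma}\label{lem:regret}
Let $\hat\ell_1,\dots,\hat\ell_T\in\R^A$, and let $p_t$ be given by \eqref{rule} with $U=-\sum_{s<t}\hat\ell_s$. Let $v_t\in\R$ satisfy $\eta_a(v_t-\hat\ell_t(a))\le1/3$ for all $a$ and $t$. Then, for every $b\in A$,
\[
\sum_t\bigl(p_t\cdot\hat\ell_t-\hat\ell_t(b)\bigr)
\le\frac{\kappa_b}{\varepsilon_b}+2\sum_a\kappa_am(a)
+\sum_t\sum_a\eta_ap_t(a)^{1+\varepsilon_a}\bigl(\hat\ell_t(a)-v_t\bigr)^2 .
\]
\end{lemma}

The graph enters through the probability $\bar p(a)=\sum_{b\to a}p(b)$ that $a$ is observed. Call $a$ \emph{regular} at $p$ if it has a loop or $p(a)\le1/2$. At most one action is irregular. In a strongly observable graph, every regular action satisfies $p(a)\le\bar p(a)$.

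\begin{lemma}\label{lem:graph}
Let $G$ be strongly observable and let $p$ have full support. Let $A'$ be a set of regular actions whose induced graph has independence number at most $d$. For every nonincreasing $f:(0,\infty)\to\R_+$,
\[
\sum_{a\in A'}p(a)f(\bar p(a))\le2d\int_0^{p(A')/(2d)}f(x)\,dx .
\]
\end{lemma}

\begin{example}
Let $G$ be one chain of length $K$. With importance-weighted estimates, the last term in Lemma~\ref{lem:regret} is governed by $\sum_ap(a)^{1+\varepsilon}/\bar p(a)$. In the logit limit $\varepsilon=0$, this sum equals $H_K$ for uniform $p$, and it exceeds $K/2$ when $p(a)$ is proportional to $2^a$. For $\varepsilon>0$, Lemma~\ref{lem:graph} with $f(x)=x^{\varepsilon-1}$ bounds it by $2/\varepsilon$ for every $p$.
\end{example}

\section{Minimax regret}\label{minimax}

\subsection{The minimax rate}

Define
\[
L=\log\frac{eK}{d},\qquad
h=\min\Bigl\{L,\ \log\Bigl(e+\frac{T}{dL}\Bigr)\Bigr\}.
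\]
Both are at least one. The next proposition is our main result.

\begin{proposition}\label{main}
For all $K\ge2$, $1\le d\le K$, and $T\ge1$,
\[
c\min\bigl\{T,\sqrt{dTLh}\bigr\}\le R(K,d,T)\le\min\bigl\{T,20\sqrt{dTLh}\bigr\}.
\]
The lower bound holds for the union of $d$ chains whose lengths differ by at most one.
\end{proposition}

The upper bound is attained by the following strategy. Take $m$ uniform, and use the common parameters
\begin{equation}\label{tuning}
\varepsilon=\frac1{2L},\qquad\kappa=2\sqrt{\frac{dhT}{L}},\qquad\gamma=\frac LT .
\end{equation}
Draw $a_t$ from the distribution $p_t$ of Lemma~\ref{lem:regret}, and set
\begin{equation}\label{estimates}
\hat\ell_t(a)=
\begin{cases}
\dfrac{\ell_t(a)\one\{a_t\to a\}}{\bar p_t(a)+\gamma}&\text{if $a$ is regular at $p_t$},\\[1em]
1-\dfrac{(1-\ell_t(a))\one\{a_t\to a\}}{\bar p_t(a)}&\text{otherwise}.
\end{cases}
\end{equation}
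The graph is used only in \eqref{estimates}. The same proof therefore covers any fixed sequence of strongly observable graphs with independence number at most $d$, each disclosed only after the choice.

The rate has three regimes.

\begin{corollary}\label{regimes}
The following statements hold.
\begin{enumerate}
\item If $T\le dL$, then $R(K,d,T)\asymp T$.
\item If $dL\le T\le KL$, then $R(K,d,T)\asymp\sqrt{dTL\log(e+T/(dL))}$.
\item If $T\ge KL$, then $R(K,d,T)\asymp L\sqrt{dT}$.
\end{enumerate}
\end{corollary}

Thus the cost of direction, measured against the undirected rate $\sqrt{dTL}$, grows with the horizon and levels off at the order $\sqrt L$.

\addtocounter{example}{-1}
\begin{example}[continued]
For one chain, the regret is of order $\sqrt T\log K$ when $T\ge K\log(eK)$. If each edge is replaced by a two-way edge, the independence number is still one, but the regret falls to the full-information order $\sqrt{T\log K}$.
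\end{example}

\subsection{Chains of unequal length}

A nonuniform reference distribution, together with a value of $\alpha$ that varies across actions, adapts the bound to the shape of the graph.

\begin{proposition}\label{unequal}
Suppose that every action has a loop.
\begin{enumerate}
\item Let $A_1,\dots,A_k$ partition $A$, where $A_j$ has $K_j\ge1$ members and induces a graph with independence number $d_j$. Then
\[
R_T(G)\le18\Bigl(T\sum_jd_j\log^2\frac{eK_j}{d_j}\Bigr)^{1/2}.
\]
\item If $G=G(n_1,\dots,n_d)$ and $T\ge K^2$, then
\[
R_T(G)\asymp\Bigl(T\sum_j\log^2(en_j)\Bigr)^{1/2}.
\]
\end{enumerate}
\end{proposition}

For a disjoint union of cliques, Chen, He, and Zhang (2024) obtain the rate $(T\sum_j\log(1+n_j))^{1/2}$. Replacing the cliques by chains squares each logarithm.

\section{Guess-the-action problem}\label{guess}

The logarithms in both lower bounds come from the following result.

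\begin{proposition}\label{lower}
Let $G=G(n_1,\dots,n_d)$, and let $\mathcal J$ be a nonempty set of its chains. For $j\in\mathcal J$, let $N_j$ and $M_j$ be integers with $1\le N_j\le T$, $M_j\ge80^4$, and $N_jM_j\le n_j$. Then
\[
R_T(G)\ge\frac1{250}\min\Bigl\{\min_{j\in\mathcal J}\frac{TH_{N_j}}{N_j},\
\Bigl(T\sum_{j\in\mathcal J}H_{N_j}\log M_j\Bigr)^{1/2}\Bigr\}.
\]
\end{proposition}

The environment is as follows. For $j\in\mathcal J$, divide the first $N_jM_j$ actions of chain $j$ into consecutive \emph{blocks} $(j,1),\dots,(j,N_j)$ of $M_j$ actions each. Let $\tau_j=\lfloor T/N_j\rfloor$. Round $t$ belongs to \emph{phase} $s=\lceil t/\tau_j\rceil$ of chain $j$, and block $(j,b)$ \emph{expires} after round $b\tau_j$. Given $\delta_j\in(0,1/4]$, the \emph{price} of an action $a$ in block $(j,b)$ is
\begin{equation}\label{price}
\Delta_t(a)=\frac{\delta_j}{\max\{b-s+1,\,1\}}.
\end{equation}
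Actions outside the blocks have price zero. They reveal no action in any block.

All losses are Bernoulli variables, independent across actions and rounds. Under the reference law $P_0$, the mean of $\ell_t(a)$ is $1/2+\Delta_t(a)$. For an action $\theta$ in block $(j,b)$, the law $P_\theta$ differs from $P_0$ only in that
\[
\E_\theta\,\ell_t(\theta)=
\begin{cases}
1/2-\Delta_t(\theta)&\text{if }t\le b\tau_j,\\
1/2&\text{if }t>b\tau_j.
\end{cases}
\]

Here is the informal reason for the bound, for one chain. A typical good action gains about $(T/N)\delta\log N$ relative to the level $1/2$ before its block expires. To share in this gain, the decision maker must find that action in time. This requires observations of its block whose squared prices add up to about $\log M$. An action with price $\delta/k$ reveals unexpired blocks whose squared prices total at most $\sum_{i\ge k}\delta^2/i^2\le2\delta\cdot(\delta/k)$. So no action offers more than $2\delta$ units of information per unit of price, and searching a fixed fraction of the blocks costs about $(N/\delta)\log M$. The product of the forgone gain and the search cost is $T\log N\log M$, and we choose $\delta$ to equate the two.

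\section{Discussion}\label{discussion}

\subsection{Comparison with earlier bounds}

Table~\ref{table} lists the closest results. It gives the orders of the bounds, leaving out the trivial cap at $T$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|c}
&Graphs&Lower bound&Upper bound\\\hline
Alon et al.\ (2015)&directed&$\sqrt{dT}$&$\sqrt{dT}\log(KT)$\\
Zimmert and Lattimore (2019)&directed&&$\sqrt{dT}\log^{3/2}K$\\
Dann, Wei, and Zimmert (2023)&directed&&$\sqrt{dT}\log K$\\
Eldowa et al.\ (2023)&undirected&&$\sqrt{dTL}$\\
Chen, He, and Zhang (2024)&undirected&$\sqrt{dTL}$&\\
Proposition~\ref{main}&directed&$\sqrt{dTLh}$&$\sqrt{dTLh}$
\end{tabular}
\caption{Regret on strongly observable graphs.}\label{table}
\end{table}

With uniform $m$, the rule \eqref{rule} is regularization by Tsallis entropy, which is well established in bandit problems (Audibert and Bubeck, 2009; Abernethy, Lee, and Tewari, 2015). Tuning its exponent to $K/d$ follows Eldowa et al.\ (2023). The term $\gamma$ in \eqref{estimates} is the implicit exploration of Koc\'ak et al.\ (2014). The treatment of the irregular action follows Zimmert and Lattimore (2019) and Eldowa et al.\ (2023). Lemma~\ref{lem:graph} is a relative of the Tur\'an-type estimates of Alon et al.\ (2015, 2017). For long horizons, our upper bound should be regarded as essentially known. What it adds is the correct dependence on $T$ in the middle regime.

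The lower bound is the main contribution. Hiding a good action in a group of jointly observed actions is the device of Chen, He, and Zhang (2024), and the case $N_j=1$ of Proposition~\ref{lower} corresponds to their bound. Part 1 of Lemma~\ref{lem:info} is a Fano-type inequality for informativity (Guntuboyina, 2011). Part 2 is the second-moment method for mixtures (Ingster and Suslina, 2003). Wen, Han, and Zhou (2024) also align time with the direction of the edges, in a contextual model where the benchmark action changes with the context. Here the benchmark is one fixed action, and the additional factor comes from the prices \eqref{price}.

Our results concern the worst graph with given $K$ and $d$, and unions of chains. They do not determine $R_T(G)$ up to constants for every graph. Koc\'ak and Carpentier (2023) give graph-specific rates up to logarithmic factors.

\subsection{Stationary losses}

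The environment of Section~\ref{guess} changes over time. The next proposition shows that this cannot be avoided.

\begin{proposition}\label{iid}
Suppose that every action has a loop and that $G$ has independence number $d$. There is a strategy whose expected regret is at most $C\sqrt{dT\log K}$ whenever the loss vectors are i.i.d.
\end{proposition}

The proof combines elimination on graphs (Cohen, Hazan, and Koren, 2016) with exploration by fractional domination (Buccapatnam, Eryilmaz, and Shroff, 2014). Consider $d$ equal chains with $K\ge d^2$ and $T\ge KL$. By Propositions~\ref{main} and \ref{iid}, the minimax regret against arbitrary losses exceeds that against i.i.d.\ losses by a factor of at least $c\sqrt{\log K}$.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:info}}

Taking $m=Q_0$ in \eqref{variational} gives $1+2I_{-3}(Q)\le\rho^2M$. By \eqref{closed},
\[
\frac1M\sum_\omega\sum_\theta Q_\theta(\omega)g_\theta(\omega)
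\le\frac1M\sum_\omega\Bigl(\sum_\theta Q_\theta(\omega)^2\Bigr)^{1/2}
=\Bigl(\frac{1+2I_{-3}(Q)}{M}\Bigr)^{1/2}\le\rho .
\]
This is Part 1. Under the hypothesis of Part 2, the variables $Q_\theta/Q_0-1$ are orthogonal in $L^2(Q_0)$. Writing $\bar Q=\frac1M\sum_\theta Q_\theta$, we obtain
\[
\E_{Q_0}(\bar Q/Q_0-1)^2=\frac1{M^2}\sum_\theta2D_{-3}[Q_\theta:Q_0]\le\rho^2 .
\]
Hence $\bar Q(F)-Q_0(F)\le\E_{Q_0}|\bar Q/Q_0-1|\le\rho$.

\subsection{Proof of Lemma \ref{lem:regret}}

The sum of the right-hand side of \eqref{rule} over $a$ decreases continuously from $+\infty$ to $0$ as $\lambda$ increases from $\max_a\{U(a)-\kappa_a/\varepsilon_a\}$. Thus $\lambda$ exists and $p$ has full support.

The function $\varphi_\varepsilon$ is strictly convex, and $\varphi_\varepsilon'(y)=(1-y^{-\varepsilon})/\varepsilon$ is the inverse of $\exp_{1+\varepsilon}$. For $x<1/\varepsilon$, the conjugate $\psi_\varepsilon(x)=\max_{y\ge0}\{xy-\varphi_\varepsilon(y)\}$ is therefore attained at $y=\exp_{1+\varepsilon}(x)$, and
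\[
\psi_\varepsilon'(x)=(1-\varepsilon x)^{-1/\varepsilon},\qquad
\psi_\varepsilon''(x)=(1-\varepsilon x)^{-(1+\varepsilon)/\varepsilon}.
\]
For any $U'\in\R^A$ and any $\lambda$ for which the arguments below lie in these domains,
\begin{equation}\label{dual}
W(U')\le\lambda+\sum_a\kappa_am(a)\psi_{\varepsilon_a}\Bigl(\frac{U'(a)-\lambda}{\kappa_a}\Bigr).
\end{equation}
When $U'=U$ and $\lambda$ is its normalizing constant, the rule \eqref{rule} attains the right-hand side. So it solves \eqref{problem}, and \eqref{dual} is then an equality.

Let $z\in\R^A$ satisfy $\eta_az(a)\le1/3$ for all $a$. Fix $a$, drop it from the notation, and put $x=(U-\lambda)/\kappa$. Then $1-\varepsilon x=(p/m)^{-\varepsilon}\ge m^\varepsilon$ and $z/\kappa=\eta zm^\varepsilon\le m^\varepsilon/3$. For $r\in[0,1]$, it follows that
\[
1-\varepsilon(x+rz/\kappa)\ge(1-\varepsilon/3)(1-\varepsilon x)>0 .
\]
Bernoulli's inequality gives $(1-\varepsilon/3)^{(1+\varepsilon)/\varepsilon}\ge1-(1+\varepsilon)/3\ge1/2$. Hence $\psi_\varepsilon''(x+rz/\kappa)\le2(p/m)^{1+\varepsilon}$. Apply \eqref{dual} to $U'=U+z$ with the same $\lambda$. Taylor's theorem yields
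\[
W(U+z)\le W(U)+p\cdot z+\sum_a\eta_ap(a)^{1+\varepsilon_a}z(a)^2 .
\]

Take $z(a)=v_t-\hat\ell_t(a)$. Adding a constant to every coordinate of $U$ adds that constant to $W$, and $W(0)=0$. Summing over $t$ gives
\[
W\Bigl(-\sum_t\hat\ell_t\Bigr)\le-\sum_tp_t\cdot\hat\ell_t+\sum_t\sum_a\eta_ap_t(a)^{1+\varepsilon_a}\bigl(\hat\ell_t(a)-v_t\bigr)^2 .
\]
Finally, evaluate \eqref{problem} at the point mass on $b$, and use $\varphi_\varepsilon(y)\le2+y/\varepsilon$. The left-hand side is at least $-\sum_t\hat\ell_t(b)-\kappa_b/\varepsilon_b-2\sum_a\kappa_am(a)$, which proves the lemma.

\subsection{Proof of Lemma \ref{lem:graph}}

We use the theorem of Motzkin and Straus (1965) in the following form. If a simple undirected graph has independence number at most $d$ and its vertices have weights $x_a\ge0$, then
\[
\sum_ax_a^2+2\sum_{\text{edges }\{a,b\}}x_ax_b\ge\frac1d\Bigl(\sum_ax_a\Bigr)^2 .
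\]
Suppose that every member of $S\subseteq A'$ has a loop. Then $\sum_{a\in S}p(a)\bar p(a)$ contains $p(a)^2$ for each $a\in S$, and contains $p(a)p(b)$ at least once for each adjacent pair in $S$. Hence
\begin{equation}\label{MS}
\sum_{a\in S}p(a)\bar p(a)\ge\frac{p(S)^2}{2d}.
\end{equation}

Let $S_x=\{a\in A':\bar p(a)\le x\}$. We claim that $p(S_x)\le2dx$. This is trivial for $x\ge1/2$. For $x<1/2$, every member of $S_x$ has a loop, since a regular action without one has $\bar p(a)=1-p(a)\ge1/2$. Then \eqref{MS} gives $xp(S_x)\ge p(S_x)^2/(2d)$, as claimed.

List $A'$ as $b_1,b_2,\dots$ in increasing order of $\bar p$, and let $s_k=\sum_{i\le k}p(b_i)$. The claim gives $\bar p(b_k)\ge s_k/(2d)$. Thus
\[
p(b_k)f(\bar p(b_k))\le\int_{s_{k-1}}^{s_k}f\Bigl(\frac{s}{2d}\Bigr)ds .
\]
Summing over $k$ completes the proof.

\subsection{Proof of Proposition \ref{lower}}

In this proof, $j$ ranges over $\mathcal J$. Set
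\[
J_j=\frac{\log M_j}{44},\qquad V=\sum_jH_{N_j}J_j,\qquad w_j=\frac{H_{N_j}J_j}{V},
\]
\[
B=\min\Bigl\{\min_j\frac{\tau_jH_{N_j}}4,\ \frac{\sqrt{VT}}8\Bigr\},\qquad
\delta_j=\frac{B}{\tau_jH_{N_j}} .
\]
Then $\delta_j\le\min\{1/4,B\}$ and $T/2\le N_j\tau_j\le T$.

Draw a chain $j$ with probability $w_j$, then one of its blocks uniformly, and then an action $\theta$ in that block uniformly. Draw the losses from $P_\theta$. We show that every deterministic strategy satisfies
\begin{equation}\label{target}
\E\sum_t\bigl(\ell_t(a_t)-\ell_t(\theta)\bigr)\ge B/4 .
\end{equation}
By averaging, the same then holds for randomized strategies. The losses are drawn before play begins, so $R_T(G)\ge B/4$. Since $\tau_j\ge T/(2N_j)$ and $32\sqrt{44}<250$, the proposition follows.

\medskip\noindent\emph{Step 1: Stopping times.}
Define the \emph{spending} up to round $t$ by $S_t=\sum_{r\le t}\Delta_r(a_r)$. Write $\Delta_r^{jb}$ for the common price of the actions in block $(j,b)$. Define the \emph{exposure} of that block by
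\[
X_t^{jb}=\sum_{r\le t}(\Delta_r^{jb})^2\,\one\{a_r\text{ lies in a block }(j,b')\text{ with }b'\le b\}.
\]
The indicator equals one in every round in which a loss in block $(j,b)$ is revealed. Let $\sigma_{jb}$ be the first round $t$ at which
\[
t=b\tau_j,\qquad\text{or}\qquad S_t\ge B,\qquad\text{or}\qquad X_t^{jb}\ge J_j .
\]
Let $F_{jb}$ be the event $X_{\sigma_{jb}}^{jb}\ge J_j$. Let $\sigma_0$ be the first round with $S_t\ge B$, or $T$ if there is none. Every price is at most $\min\{1/4,B\}$, so
\begin{equation}\label{overshoot}
\sigma_{jb}\le\sigma_0,\qquad S_{\sigma_0}\le2B,\qquad X_{\sigma_{jb}}^{jb}\le J_j+1/16 .
\end{equation}

\medskip\noindent\emph{Step 2: Few blocks reach the exposure threshold.}
Suppose that $a_t$ lies in block $(j,b')$ and that $t$ is in phase $s$ of chain $j$. This round contributes only to blocks of chain $j$. It contributes to $X_{\sigma_{jb}}^{jb}$ only if $b\ge b'$ and $b\ge s$. With $k=\max\{b'-s+1,1\}$, its total contribution is at most
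\[
\sum_{i\ge k}\frac{\delta_j^2}{i^2}\le\frac{2\delta_j^2}{k}=2\delta_j\Delta_t(a_t).
\]
Let $S^j$ be the part of $S_{\sigma_0}$ spent in chain $j$. Then
\[
J_j\sum_b\one_{F_{jb}}\le\sum_bX_{\sigma_{jb}}^{jb}\le2\delta_jS^j .
\]
Consequently, along every history,
\begin{equation}\label{few}
\sum_j\frac{w_j}{N_j}\sum_b\one_{F_{jb}}
\le\sum_j\frac{2BS^j}{VN_j\tau_j}
\le\frac{8B^2}{VT}\le\frac18 .
\end{equation}

\medskip\noindent\emph{Step 3: Information about one block.}
Fix a block $(j,b)$, let $\Theta$ be its set of actions, and write $\sigma=\sigma_{jb}$. Let $Q_0$ and $Q_\theta$, for $\theta\in\Theta$, be the laws of the observed history through round $\sigma$ under $P_0$ and $P_\theta$. They have the same finite support, which we take as $\Omega$.

For $t\le b\tau_j$, let $\Lambda_t^\theta$ be the likelihood ratio of $P_\theta$ to $P_0$ for the history through round $t$. It is a product of one factor for each round $r\le t$ in which $\ell_r(\theta)$ is revealed. With $\Delta=\Delta_r^{jb}$, this factor is the likelihood ratio of the Bernoulli law with mean $1/2-\Delta$ to that with mean $1/2+\Delta$. Under $P_0$, given the past, it has mean one and second moment
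\[
1+\frac{4\Delta^2}{1/4-\Delta^2}\le e^{22\Delta^2}.
\]
The action $a_r$ is determined by the past. Hence $(\Lambda_t^\theta)^2\exp(-22X_t^{jb})$ is a supermartingale under $P_0$. Optional stopping and \eqref{overshoot} give
\[
1+2D_{-3}[Q_\theta:Q_0]=\E_0(\Lambda_\sigma^\theta)^2\le e^{22(J_j+1/16)}\le4\sqrt{M_j}\le M_j/40^2 .
\]
For $\theta\ne\theta'$, the factors of $\Lambda^\theta$ and $\Lambda^{\theta'}$ in a given round are conditionally independent under $P_0$. Thus $\Lambda_t^\theta\Lambda_t^{\theta'}$ is a martingale, and $\E_0\Lambda_\sigma^\theta\Lambda_\sigma^{\theta'}=1$.

Both parts of Lemma~\ref{lem:info} therefore apply with $\rho=1/40$. Put
\[
g_\theta=\frac1{2B}\sum_{t\le\sigma}\Delta_t(a_t)\one\{a_t=\theta\}.
\]
The functions $g_\theta$ and the event $F_{jb}$ depend only on the history through $\sigma$, and $\sum_\theta g_\theta\le1$ by \eqref{overshoot}. We obtain
\begin{equation}\label{hidden}
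\frac1{M_j}\sum_{\theta\in\Theta}\E_\theta g_\theta\le\frac1{40},\qquad
\frac1{M_j}\sum_{\theta\in\Theta}P_\theta(F_{jb})\le P_0(F_{jb})+\frac1{40}.
\end{equation}

\medskip\noindent\emph{Step 4: Regret.}
Let $\theta\in\Theta$. Let $\xi_t$ be the conditional expectation under $P_\theta$ of $\ell_t(a_t)-\ell_t(\theta)$ given the past. Action $\theta$ has the smallest mean loss in every round, so $\xi_t\ge0$ for all $t$. For $t\le b\tau_j$,
\[
\xi_t=\Delta_t^{jb}+\Delta_t(a_t)-2\Delta_t(a_t)\one\{a_t=\theta\}.
\]
It follows that
\[
\sum_{t\le T}\xi_t\ge\sum_{t\le\sigma}\Delta_t^{jb}+S_\sigma-4Bg_\theta .
\]
Outside $F_{jb}$, either $S_\sigma\ge B$ or $\sigma=b\tau_j$. In the second case,
\[
\sum_{t\le\sigma}\Delta_t^{jb}=\tau_j\delta_jH_b=B\frac{H_b}{H_{N_j}}\ge B\frac b{N_j},
\]
because $H_n/n$ is decreasing. Thus, along every history,
\[
\sum_{t\le T}\xi_t\ge B\Bigl(\frac b{N_j}-\one_{F_{jb}}-4g_\theta\Bigr).
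\]
By \eqref{hidden},
\[
\frac1{M_j}\sum_{\theta\in\Theta}\E_\theta\sum_{t\le T}\xi_t\ge B\Bigl(\frac b{N_j}-P_0(F_{jb})-\frac18\Bigr).
\]
Now average over blocks with weights $w_j/N_j$. The average of $b/N_j$ is at least $1/2$. The average of $P_0(F_{jb})$ is at most $1/8$ by \eqref{few}. This proves \eqref{target}.

\subsection{Proof of Proposition \ref{main}}

\emph{Upper bound.}
Regret never exceeds $T$, and $T\le20\sqrt{dTLh}$ when $T\le400dL$. Assume therefore that $T>400dL$, and use the strategy \eqref{tuning}--\eqref{estimates}. We have $(K/d)^\varepsilon\le\sqrt e$ and $\gamma\le1/(2d)$. The common value of $\eta_a$ satisfies
\[
\eta=K^\varepsilon/\kappa\le\sqrt{ed}/\kappa\le\sqrt{L/T}\le1/3 .
\]
Put $v_t=\hat\ell_t(a^\circ)$ if there is an irregular action $a^\circ$ in round $t$, and $v_t=0$ otherwise. Then $v_t-\hat\ell_t(a)\le1$ for all $a$, so Lemma~\ref{lem:regret} applies. Its first two terms total $\kappa(2L+2)\le4L\kappa$.

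Fix a round, condition on the past, and drop the index $t$. Let $A'$ be the set of regular actions. We have $\E\hat\ell(a)\le\ell(a)$ for every $a$, with equality for an irregular action. By Lemma~\ref{lem:graph} and the inequality $\log(1+x)\le\sqrt x$,
\begin{equation}\label{bias}
p\cdot\ell-\E\,p\cdot\hat\ell
\le\sum_{a\in A'}\frac{\gamma p(a)}{\bar p(a)+\gamma}
\le2d\gamma\log\Bigl(1+\frac1{2d\gamma}\Bigr)\le\sqrt{2d\gamma}.
\end{equation}
For $a\in A'$, we have $\E\hat\ell(a)^2\le1/(\bar p(a)+\gamma)$ and $p(a)\le\bar p(a)$. Since $\gamma+1/(2d)\le1/d$, Lemma~\ref{lem:graph} gives
\begin{align*}
\sum_{a\in A'}p(a)^{1+\varepsilon}\E\hat\ell(a)^2
&\le2d\int_0^{1/(2d)}(x+\gamma)^{\varepsilon-1}dx\\
&\le2d^{1-\varepsilon}\min\Bigl\{\frac1\varepsilon,\ \log\Bigl(1+\frac1{2d\gamma}\Bigr)\Bigr\}
\le4d^{1-\varepsilon}h .
\end{align*}
If $a^\circ$ exists, then $\bar p(a^\circ)=p(A')<1/2$ and $\E v^2\le1+1/p(A')$. Hence $p(A')\E v^2\le3/2$ in all cases. The action $a^\circ$ contributes nothing to the sum below, so
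\begin{equation}\label{variance}
\E\sum_ap(a)^{1+\varepsilon}(\hat\ell(a)-v)^2\le8d^{1-\varepsilon}h+3\le11d^{1-\varepsilon}h .
\end{equation}
Take expectations in Lemma~\ref{lem:regret}, with $b$ a best action in hindsight. By \eqref{bias} and \eqref{variance}, the regret is at most
\[
4L\kappa+\frac{11\sqrt e\,dhT}{\kappa}+\sqrt{2dLT}
\le\Bigl(8+\frac{11\sqrt e}2+\sqrt2\Bigr)\sqrt{dTLh}\le20\sqrt{dTLh}.
\]

\medskip\noindent\emph{Lower bound.}
We first record that every union $G$ of $d$ chains with $K\ge2$ satisfies
\begin{equation}\label{baseline}
R_T(G)\ge c\min\{T,\sqrt{dT}\}.
\end{equation}
For $d\ge2$, assign loss one to every action except the last in each chain. Any other action is then weakly worse than the last action of its chain and gives the same information. The problem reduces to a $d$-armed bandit, whose minimax regret is at least $\frac1{20}\min\{T,\sqrt{dT}\}$ (Auer et al., 2002, Theorem 5.1). For $d=1$, let all losses be independent fair coins. Every strategy has expected loss $T/2$, while the smaller of the totals of two given actions has expectation at most $T/2-c\sqrt T$.

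Now let the chain lengths differ by at most one, and put $n=\lfloor K/d\rfloor$. If $n<80^8$, then $h\le L\le C$, and \eqref{baseline} suffices. Otherwise let $M=\lfloor\sqrt n\rfloor\ge80^4$, so that $\log M\ge cL$. We apply Proposition~\ref{lower} to all chains, with $M_j=M$ and a common $N_j=N$.

If $T<dL$, take $N=1$. The bound is at least $c\min\{T,\sqrt{dTL}\}=cT$.

If $T\ge dL$, take $N=\min\{M,\lfloor\sqrt{T/(dL)}\rfloor\}$. Then
\[
H_N\ge\max\{1,\log(N+1)\}\ge ch,\qquad
\frac{TH_N}N\ge H_N\sqrt{dTL}\ge\sqrt{dTLH_N}.
\]
Both terms of the minimum in Proposition~\ref{lower} are thus at least $c\sqrt{dTLh}$.

\subsection{Proof of Corollary \ref{regimes}}

Put $x=T/(dL)$, so that $\sqrt{dTLh}=T\sqrt{h/x}$. If $x\le1$, this is at least $T$. If $x\ge1$, it is at most $\sqrt2\,T$, since $h\le\log(e+x)\le2x$. Finally, $\log(e+x)\le2L$ when $x\le K/d$, and $\log(e+x)\ge L/2$ when $x\ge K/d$. The three statements now follow from Proposition~\ref{main}.

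\subsection{Proof of Proposition \ref{unequal}}

For Part 1, put $L_j=\log(eK_j/d_j)$, $V=\sum_jd_jL_j^2$, and $w_j=d_jL_j^2/V$. For $a\in A_j$, choose
\[
m(a)=\frac{w_j}{K_j},\qquad\varepsilon_a=\varepsilon_j=\frac1{2L_j},\qquad\kappa_a=\frac{\sqrt{TV}}{L_j}.
\]
Use the unbiased estimates $\hat\ell_t(a)=\ell_t(a)\one\{a_t\to a\}/\bar p_t(a)$. They are nonnegative, so Lemma~\ref{lem:regret} applies with $v_t=0$. Its first two terms total at most $4\sqrt{TV}$.

Fix a round and condition on the past. Lemma~\ref{lem:graph} with $f(x)=x^{\varepsilon_j-1}$ gives
\begin{align*}
\sum_{a\in A_j}\eta_ap(a)^{1+\varepsilon_j}\E\hat\ell(a)^2
&\le\frac{L_j}{\sqrt{TV}}\Bigl(\frac{K_j}{w_j}\Bigr)^{\varepsilon_j}\cdot4d_jL_j\Bigl(\frac{p(A_j)}{d_j}\Bigr)^{\varepsilon_j}\\
&\le4\sqrt{\frac{eV}T}\,w_j\Bigl(\frac{p(A_j)}{w_j}\Bigr)^{\varepsilon_j}
\le4\sqrt{\frac{eV}T}\,\bigl(w_j+p(A_j)\bigr).
\end{align*}
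Summing over $j$ and $t$, the regret is at most $(4+8\sqrt e)\sqrt{TV}\le18\sqrt{TV}$.

For Part 2, partition $A$ into its chains, so that $L_j=\log(en_j)$ and $V=\sum_jL_j^2$. The upper bound is Part 1. Let $\mathcal J=\{j:n_j\ge80^8\}$. Since $T\ge d$, inequality \eqref{baseline} gives $R_T(G)^2\ge cT\sum_{j\notin\mathcal J}L_j^2$.

If $\mathcal J$ is nonempty, apply Proposition~\ref{lower} with $N_j=M_j=\lfloor\sqrt{n_j}\rfloor$. Then $H_{N_j}\log M_j\ge cL_j^2$. Since $\log^2(en)\le2n$ for $n\ge1$, we have $V\le2K$, and hence
\[
TH_{N_j}/N_j\ge T/\sqrt K\ge\sqrt{TK}\ge\sqrt{TV/2}.
\]
Thus $R_T(G)^2\ge cT\sum_{j\in\mathcal J}L_j^2$. Adding the two lower bounds proves Part 2.

\subsection{Proof of Proposition \ref{iid}}

Let $S\subseteq A$ be nonempty. The argument for \eqref{MS} gives $\sum_aw(a)\bar w(a)\ge1/(2d)$ for every distribution $w$ on $S$. Apply the minimax theorem to the bilinear form $\sum_aw(a)\bar p(a)$. It yields a distribution $p_S$ on $S$ with $\bar p_S(a)\ge1/(2d)$ for all $a\in S$.

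For $k\ge0$ with $2^k\le T$, let epoch $k$ consist of the rounds $2^k,\dots,2^{k+1}-1$, truncated at $T$. Put
\[
y_k=\log\frac{2KT}{2^k},\qquad r_k=2\sqrt{\frac{dy_k}{2^k}}+\frac{2dy_k}{2^k}.
\]
Start with $S_0=A$. In epoch $k$, draw actions independently from $p_{S_k}$. After a complete epoch, estimate the mean loss of each $a\in S_k$ by averaging $\ell_t(a)\one\{a_t\to a\}/\bar p_{S_k}(a)$ over the epoch. Let $S_{k+1}$ consist of the actions in $S_k$ whose estimates are within $2r_k$ of the smallest.

Given $S_k$, the averaged terms are independent and unbiased, lie in $[0,2d]$, and have variance at most $2d$. Say that a complete epoch $k$ \emph{fails} if some estimate errs by more than $r_k$. By Bernstein's inequality, this has conditional probability at most $2Ke^{-y_k}=2^k/T$.

Let $G_0=1$ and $G_k=\min\{1,4r_{k-1}\}$ for $k\ge1$. If no epoch before $k$ fails, then $S_k$ contains an action with the smallest mean loss, and every action in $S_k$ has mean loss within $G_k$ of it. The sets $S_k$ are nested, so the bound $G_k$ remains valid in all later rounds, even if epoch $k$ fails. The expected excess loss over an action with the smallest mean is therefore at most
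\[
\sum_k2^kG_k+\sum_k\frac{2^k}T\,TG_k
\le C\sum_{k:\,2^k\le T}\Bigl(d\,2^k\log\frac{4KT}{2^k}\Bigr)^{1/2}
\le C\sqrt{dT\log K}.
\]
By Hoeffding's maximal inequality, comparing with the best action in hindsight instead adds at most $\sqrt{(T/2)\log K}$ in expectation. This proves the proposition.

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abernethy, J., C. Lee, and A. Tewari (2015). Fighting bandits with a new kind of smoothness. \emph{Advances in Neural Information Processing Systems} 28.
\item Alon, N., N. Cesa-Bianchi, O. Dekel, and T. Koren (2015). Online learning with feedback graphs: Beyond bandits. \emph{Conference on Learning Theory}.
\item Alon, N., N. Cesa-Bianchi, C. Gentile, S. Mannor, Y. Mansour, and O. Shamir (2017). Nonstochastic multi-armed bandits with graph-structured feedback. \emph{SIAM Journal on Computing} 46, 1785--1826.
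\item Amari, S. (2007). Integration of stochastic models by minimizing $\alpha$-divergence. \emph{Neural Computation} 19, 2780--2796.
\item Audibert, J.-Y., and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. \emph{Conference on Learning Theory}.
\item Auer, P., N. Cesa-Bianchi, Y. Freund, and R. E. Schapire (2002). The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing} 32, 48--77.
\item Bloedel, A., T. Denti, and L. Pomatto (2025). Modeling information acquisition via $f$-divergence and duality. Working paper.
\item Buccapatnam, S., A. Eryilmaz, and N. B. Shroff (2014). Stochastic bandits with side observations on networks. \emph{ACM SIGMETRICS}.
\item Chen, H., Y. He, and C. Zhang (2024). On interpolating experts and multi-armed bandits. \emph{International Conference on Machine Learning}.
\item Cohen, A., T. Hazan, and T. Koren (2016). Online learning with feedback graphs without the graphs. \emph{International Conference on Machine Learning}.
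\item Csisz\'ar, I. (1972). A class of measures of informativity of observation channels. \emph{Periodica Mathematica Hungarica} 2, 191--213.
\item Dann, C., C.-Y. Wei, and J. Zimmert (2023). A blackbox approach to best of both worlds in bandits and beyond. \emph{Conference on Learning Theory}.
\item Eldowa, K., E. Esposito, T. Cesari, and N. Cesa-Bianchi (2023). On the minimax regret for online learning with feedback graphs. \emph{Advances in Neural Information Processing Systems} 36.
\item Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. \emph{IEEE Transactions on Information Theory} 57, 2386--2399.
\item Ingster, Yu. I., and I. A. Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer.
\item Koc\'ak, T., and A. Carpentier (2023). Online learning with feedback graphs: The true shape of regret. \emph{International Conference on Machine Learning}.
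\item Koc\'ak, T., G. Neu, M. Valko, and R. Munos (2014). Efficient learning by implicit exploration in bandit problems with side observations. \emph{Advances in Neural Information Processing Systems} 27.
\item Mannor, S., and O. Shamir (2011). From bandits to experts: On the value of side-observations. \emph{Advances in Neural Information Processing Systems} 24.
\item Motzkin, T. S., and E. G. Straus (1965). Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics} 17, 533--540.
\item Sibson, R. (1969). Information radius. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 14, 149--160.
\item Ui, T. (2026). Information acquisition with $\alpha$-divergence costs. arXiv:2605.28026.
\item Wen, Y., Y. Han, and Z. Zhou (2024). Stochastic contextual bandits with graph feedback: From independence number to MAS number. \emph{Advances in Neural Information Processing Systems} 37.
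\item Zimmert, J., and T. Lattimore (2019). Connections between mirror descent, Thompson sampling and the information ratio. \emph{Advances in Neural Information Processing Systems} 32.
\end{list}

\end{document}
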